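\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hol}{\mathsf{Holant}}
\newcommand{\pHol}{\textup{\textsc{p-Holant}}}
\newcommand{\uHol}[1]{\textup{\textsc{p-Holant}}^{#1}_{\mathsf{uni}}}
\newcommand{\CSP}{\#2\text{-}\mathrm{CSP}}
\newcommand{\cphom}[2]{\#\mathsf{cpHom}(#1\to #2)}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\PM}{\#\mathsf{PerfMatch}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sig}{\mathcal{S}}

\title{Symmetric Parameterised Holants on Hypergraphs:\\ A Short Proof of the Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

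\begin{abstract}
A parameterised holant problem asks for a weighted count of the $k$-element sets of hyperedges of a hypergraph, where each vertex contributes a factor depending on how many chosen hyperedges contain it. Aivasiliotis, G\"obel and Roth (ICALP 2026) classified these problems, on $d$-uniform hypergraphs for every $d\ge2$, with respect to both $\mathrm{FPT}$ vs.\ $\#\mathrm{W}[1]$ and $\mathrm{P}$ vs.\ $\#\mathrm{P}$. Their proof combines the earlier classification for graphs with complexity monotonicity, CFI filters, expanders and several families of gadgets.

We give a short proof of both dichotomies. We blow up the vertices of a coloured hypergraph according to an integer $q$, in such a way that the holant value is a polynomial in $q$ whose constant term is a non-zero multiple of the number of colour-prescribed homomorphisms. The resulting reduction runs in polynomial time and increases the parameter only linearly. It therefore yields $\#\mathrm{W}[1]$-hardness, $\#\mathrm{P}$-hardness and the fine-grained lower bound at once, for graphs and hypergraphs alike. The only complexity results we import are the standard hardness of perfect matchings, cliques and binary constraint satisfaction.
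\end{abstract}

\section{Introduction}

Many counting problems ask for the number of ways to set exactly $k$ Boolean variables to $1$ subject to symmetric constraints. Examples are counting $k$-matchings, counting factors with $k$ edges, and counting codewords of weight $k$. If variables are viewed as hyperedges and constraints as vertices, these become \emph{parameterised holant problems}, a framework that goes back to Curticapean~\cite{Cur15}. Their complexity has been determined for graphs~\cite{AGRS} and, more recently, for hypergraphs~\cite{AGR}. The tractability criterion is simple, but the known proof is long. In this work we replace it by an elementary one.

\subsection{Parameterised Holants on Hypergraphs}

Hypergraphs have no repeated hyperedges, $E_G(v)$ is the set of hyperedges containing $v$, and the \emph{rank} is the largest size of a hyperedge. A \emph{signature} is a computable function $s$ from $\mathbb{Z}_{\ge0}$ to the algebraic numbers. A \emph{signature grid} $\Omega$ over a finite set $\Sig$ of signatures is a hypergraph $G$ with a signature $s_v\in\Sig$ at each vertex $v$. For $k\geq 1$ let
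\[
\Hol(\Omega,k)=\sum_{\substack{A\subseteq E(G)\\ |A|=k}}\ \prod_{v\in V(G)} s_v(|A\cap E_G(v)|)\,.
\]
The problem $\pHol(\Sig)$ is to compute this value from $(\Omega,k)$, with $k$ and the rank $r$ of $G$ as parameters. Its restriction to $d$-uniform hypergraphs is $\uHol{d}(\Sig)$.

\begin{definition}[Fingerprints and Types \cite{AGRS,AGR}]
Write $\Part(I)$ for the set of partitions of $I$. For $a\geq1$ and a signature $s$ with $s(0)\neq0$, the \emph{fingerprint} is
\[
\chi(a,s)=\sum_{\pi\in\Part([a])}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\frac{s(|B|)}{s(0)}\,.
\]
The zero signature has all fingerprints $0$. For the other signatures with $s(0)=0$ they are undefined. A set $\Sig$ has type $\T[1]$ if $\chi(a,s)=0$ for all $s\in\Sig$ and $a\geq2$. It has type $\T[2]$ if it does not have type $\T[1]$, but $\chi(a,s)=0$ for all $s\in\Sig$ and $a\ge3$. Otherwise it has type $\T[\infty]$.
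\end{definition}

\subsection{Existing Results}

Aivasiliotis, G\"obel, Roth and Schmitt~\cite{AGRS} proved the parameterised dichotomy for $d=2$. They expand the holant in the homomorphism basis, analyse the coefficients, and apply the complexity monotonicity of Curticapean, Dell and Marx~\cite{CDM}.

Aivasiliotis, G\"obel and Roth~\cite{AGR} extended this to all $d$ and added the classical dichotomy. To our knowledge theirs is the only proof so far. For $\#\mathrm{W}[1]$-hardness it distinguishes three cases, according to the least $b>0$ with $s(b)\neq0$. Two cases are reduced from~\cite{AGRS} by gadgets, one of which needs a realisability theorem for degree sequences. The third uses tensor products, Dedekind interpolation and expanders. The proof of $\#\mathrm{P}$-hardness is separate. For graphs it uses the coefficient formulas of~\cite{AGRS}, the CFI filters of Curticapean~\cite{Cur24} and toroidal walls, and for hypergraphs it needs a further gadget construction.

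\subsection{Our Contributions}

We give new proofs of the two main theorems of~\cite{AGR}.

\begin{theorem}[Parameterised Complexity Dichotomy]\label{thm:param}
Let $\Sig$ be a finite set of signatures and let $\Sig_0=\{s\in\Sig\mid s(0)=0\}$.
\begin{enumerate}
\item If $\Sig\setminus\Sig_0$ has type $\T[1]$, then $\pHol(\Sig)$ is solvable in time $f(k,r)\cdot\tilde O(|\Omega|)$ for a computable function $f$.
\item Otherwise $\pHol(\Sig)$ is $\#\mathrm{W}[1]$-hard, and so is $\uHol{d}(\Sig)$ for every $d\geq2$. Moreover, an algorithm for $\uHol{d}(\Sig)$ with running time $f(k)\cdot|V(\Omega)|^{o(k/\log k)}$, for a computable $f$, would refute the Exponential Time Hypothesis (ETH).
\end{enumerate}
\end{theorem}

\begin{theorem}[Classical Complexity Dichotomy]\label{thm:classical}
Let $\Sig$ be a finite set of signatures and let $d\ge2$. If $\Sig$ has type $\T[1]$, then $\uHol{d}(\Sig)$ is solvable in polynomial time. Otherwise it is $\#\mathrm{P}$-hard.
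\end{theorem}

In~\cite{AGRS,AGR} the ETH bound is stated for type $\T[\infty]$ only. Our proof covers type $\T[2]$ as well.

Apart from a short argument for signatures with $s(0)=0$, all hardness claims follow from one reduction. It starts from $\CSP$, the problem of counting the solutions of a binary constraint system (Section~\ref{sec:sources}).

\begin{theorem}\label{thm:reduction}
Let $d\geq2$, and let $s$ be a signature with $s(0)\neq0$ such that $\{s\}$ does not have type $\T[1]$. There are a constant $C$ and a polynomial-time Turing reduction from $\CSP$ to $\uHol{d}(\{s\})$ which, given $m$ constraints over a domain of size $n$, makes $O(m)$ queries. Each query has parameter $k=Cm$ and at most $m^{O(1)}\cdot n$ vertices.
\end{theorem}

\begin{remark}[On ETH]
A refutation of ETH was announced in October 2026 (see the account in~\cite{MIT}). We do not use it, and we prove the last clause of Theorem~\ref{thm:param} as the implication stated. Theorem~\ref{thm:reduction} involves no hypothesis. It transfers lower bounds for $\CSP$ whichever assumption they rest on.
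\end{remark}

\subsection{Our Techniques}

We use no lemma of~\cite{AGRS,AGR,CDM,Cur24}, but we owe several ideas to these works. Isolating one homomorphism count by graph products and linear combinations of oracle answers comes from~\cite{CDM}. That this can be done in polynomial time for patterns of bounded degree is the insight of~\cite{Cur24}, whose filters are the closest relatives of our construction.

That a regular pattern appears with a power of a fingerprint as its coefficient, and that type $\T[2]$ calls for repeated edges and a tight degree count, was found in~\cite{AGRS}. The joint cumulants below are classical~\cite{Speed} and take the place of the generalised fingerprints of that paper. Our doubled perfect matching in a cubic graph is a variant of the doubled $2$-factor in a $4$-regular graph used in~\cite{AGR}. For $s(0)=0$ we follow the strategy of~\cite{AGR} with a simpler gadget. Replacing a variable by a cycle of copies is a standard device (see~\cite{KMPS}).

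What we add is the filter $G_q$ of Section~\ref{sec:filter}, which we have not found in the literature, its direct analysis, and a pattern construction that is uniform in the rank and the degree.

\section{Technical Overview}

Suppose that $\chi(j,s)\neq0$. We first encode a $\CSP$ instance as the problem of counting colour-prescribed homomorphisms from a connected $d$-uniform $j$-regular pattern $H$ to a host $G$. Each vertex of $G$ has $j$ possible colours for its hyperedges. We replace it by $q^j$ copies, such that any $i$ given colours are simultaneously available at exactly $q^{j-i}$ copies. This defines $G_q$.

The moment--cumulant formula writes the holant of $G_q$ as a sum over diagrams, in which the hyperedges at each vertex are grouped into blocks. A block with $i$ colours contributes a factor $q^{j-i}$. At $q=0$, therefore, only diagrams in which every block has all $j$ colours remain. As $H$ is connected, such a diagram covers $H$, and for $k=|E(H)|$ it has room to do so only once. For example, if $H$ is a connected cubic graph, then the number of $|E(H)|$-matchings of $G_q$ is a polynomial in $q$ with constant term $2^{|V(H)|}\cdot\cphom{H}{G}$.

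The one exception is $d=j=2$, where $H$ would be a cycle. In that case we take a cubic pattern and a slightly larger $k$, and the same argument applies.

\section{Preliminaries}

We write $\Hol_s(G,k)$ for the holant of $G$ with the signature $s$ at every vertex. If $s(0)\ne0$, then dividing $s$ by $s(0)$ preserves the fingerprints and divides $\Hol_s(G,k)$ by $s(0)^{|V(G)|}$. So we may then assume $s(0)=1$.

\begin{remark}[On arithmetic]
Arithmetic is exact. A signature can grow so quickly that a holant value cannot be written down in polynomial time. As is implicit in~\cite{AGR}, we therefore count an arithmetic operation on oracle answers as one step. Apart from rescaling, our reductions only form a quotient of two integer linear combinations of answers. They are polynomial in the bit model whenever the $s(i)$ lie in a fixed number field and have $i^{O(1)}$ bits. For parameterised reductions the issue does not arise, since only $s(0),\dots,s(k)$ occur.
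\end{remark}

\subsection{Coloured Hypergraphs}

An \emph{$H$-coloured} hypergraph is a hypergraph $G$ with a map $c:V(G)\to V(H)$ that sends each hyperedge $f$ of $G$ bijectively onto a hyperedge $c(f)$ of $H$, the \emph{colour} of $f$. A \emph{colour-prescribed homomorphism} is a map $h:V(H)\to V(G)$ with $c\circ h=\mathrm{id}$ and $h(e)\in E(G)$ for all $e\in E(H)$. Their number is $\cphom{H}{G}$. If $H$ is coloured by the identity, then $\cphom{H}{H}=1$.

\subsection{Fingerprints as Cumulants}

Let $s(0)=1$. For a finite family $(\lambda_i)_{i\in I}$ of positive integers and $B\subseteq I$, write $\lambda_B$ for the subfamily indexed by $B$, and $|\lambda_B|=\sum_{i\in B}\lambda_i$. The \emph{joint cumulants} $\kappa(\lambda_I)$, for $I\neq\emptyset$, are defined recursively by
\begin{equation}\label{eq:moment}
s(|\lambda_I|)=\sum_{\pi\in\Part(I)}\ \prod_{B\in\pi}\kappa(\lambda_B)\,.
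\end{equation}
This identity also holds for $I=\emptyset$, where both sides are $1$. M\"obius inversion in the partition lattice (see~\cite{Speed}) gives
\begin{equation}\label{eq:cumulant}
\kappa(\lambda_I)=\sum_{\pi\in\Part(I)}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}s(|\lambda_B|)\,.
\end{equation}
In particular $\kappa(1,\dots,1)=\chi(a,s)$, where $a$ is the number of ones.

\begin{lemma}\label{lem:types}
Let $s(0)=1$. If $\{s\}$ has type $\T[1]$, then $s(i)=s(1)^i$ for all $i\geq 1$. If $\{s\}$ has type $\T[2]$, then $\kappa(2,1,1)=2\chi(2,s)^2\neq0$.
\end{lemma}
\begin{proof}
Put $\alpha=s(1)=\chi(1,s)$ and $\beta=\chi(2,s)$, and apply~\eqref{eq:moment} to a family of ones. For type $\T[1]$ only the partition into singletons contributes. For type $\T[2]$ we get $s(2)=\alpha^2+\beta$, $s(3)=\alpha^3+3\alpha\beta$ and $s(4)=\alpha^4+6\alpha^2\beta+3\beta^2$. By~\eqref{eq:cumulant},
\[
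\kappa(2,1,1)=s(4)-s(2)^2-2s(3)s(1)+2s(2)s(1)^2=2\beta^2\,.\qedhere
\]
\end{proof}

\subsection{Hard Problems}\label{sec:sources}

An instance of $\CSP$ consists of a connected graph $\Gamma$ with $m\geq1$ edges, a domain $[n]$, and a relation $R_{xy}\subseteq[n]^2$ for each edge $xy$. The relations are given as $0/1$-matrices, and $R_{yx}$ is the converse of $R_{xy}$. The task is to count the maps $\alpha:V(\Gamma)\to[n]$ with $(\alpha(x),\alpha(y))\in R_{xy}$ for all edges $xy$. The parameter is $m$.

\begin{fact}\label{fact:hard}
The following are known.
\begin{enumerate}
\item Counting the perfect matchings of a graph is $\#\mathrm{P}$-hard~\cite{Valiant}.
\item Counting the $t$-cliques of a graph, parameterised by $t$, is $\#\mathrm{W}[1]$-hard~\cite{FG}.
\item If it can be decided in time $f(m)\cdot n^{o(m/\log m)}$, for a computable $f$, whether a system of $m$ binary constraints over $[n]$ has a solution, then ETH fails~\cite{Marx}; see also~\cite{KMPS}.
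\end{enumerate}
\end{fact}

With $\Gamma=K_t$ and the adjacency relation of a graph on every edge, $\CSP$ counts $t!$ times the $t$-cliques of that graph. The perfect matchings of a graph on $2t$ vertices are the $t$-cliques of the disjointness graph of its edges. Hence $\CSP$ is $\#\mathrm{W}[1]$-hard and $\#\mathrm{P}$-hard. The third statement applies to $\CSP$ too, because after deleting unconstrained variables we can connect $\Gamma$ by fewer than $m$ trivial constraints.

\subsection{A Regular Uniform Hypergraph}

For $d\geq2$ and $j\geq1$ we define $Q(d,j)$ as follows. Its vertices are the words of length $d$ over $[j]\cup\{*\}$ with exactly one $*$. For each point $p\in[j]^d$ it has a hyperedge $e_p$, consisting of the $d$ words obtained from $p$ by replacing one letter with $*$. Thus $Q(d,j)$ is $d$-uniform and $j$-regular, with $j^d$ distinct hyperedges. For instance, $Q(2,j)=K_{j,j}$. We abbreviate $e_{(i,\dots,i)}$ to $e_i$. The hyperedges $e_1,\dots,e_j$ are pairwise disjoint.

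\begin{lemma}\label{lem:cube}
If $d,j\geq2$ and $(d,j)\neq(2,2)$, then $Q(d,j)$ remains connected when the hyperedges $e_1$ and $e_2$ are deleted.
\end{lemma}
\begin{proof}
Each vertex keeps at least $j-1\geq1$ hyperedges, and $e_p$ meets $e_{p'}$ if $p$ and $p'$ differ in one coordinate. So it suffices to connect the remaining points by changing one coordinate at a time. If $j\geq3$, we reach $(3,\dots,3)$ from any of them by changing coordinates to $3$. If $j=2$, then $d\geq3$ and the remaining points correspond to the non-empty proper subsets of $[d]$. Each of these shrinks to a singleton, and two singletons are connected through their union.
\end{proof}

\section{The Parameterised Classification}

\subsection{Tractability}

\begin{lemma}\label{lem:easy}
If $\Sig\setminus\Sig_0$ has type $\T[1]$, then $\pHol(\Sig)$ is solvable in time $f(k,r)\cdot\tilde O(|\Omega|)$ for a computable $f$. If $\Sig$ has type $\T[1]$, then it is solvable in polynomial time.
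\end{lemma}
\begin{proof}
Let $U=\{v\mid s_v(0)=0\}$. We output $0$ if $k>|E(G)|$. We also output $0$ if $|U|>kr$, since then no $k$ hyperedges cover $U$. For $v\notin U$, Lemma~\ref{lem:types} gives $s_v(i)=s_v(0)\alpha_v^i$ with $\alpha_v=s_v(1)/s_v(0)$. Introduce a variable $X_v$ for each $v\in U$ and compute
\[
\prod_{e\in E(G)}\Big(1+t\prod_{v\in e\setminus U}\alpha_v\prod_{v\in e\cap U}X_v\Big) \mod t^{k+1}\,,
\]
one factor at a time. Take the coefficient of $t^k$, replace each monomial $\prod_{v\in U}X_v^{i_v}$ by $\prod_{v\in U}s_v(i_v)$, and multiply by $\prod_{v\notin U}s_v(0)$. The result is $\Hol(\Omega,k)$.

Every partial product has at most $(k+1)^{|U|+1}$ monomials. Their coefficients lie in a fixed number field and have $O(k(r+\log|\Omega|))$ bits. The last factor is a product of at most $|\Sig|$ powers, which repeated squaring computes in near-linear time. This proves the first claim. If $\Sig$ has type $\T[1]$, then either some vertex carries the zero signature and the answer is $0$, or $U=\emptyset$ and the algorithm takes polynomial time.
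\end{proof}

\subsection{Regular Patterns}

\begin{lemma}\label{lem:pattern}
Fix $d,j\geq2$ with $(d,j)\neq(2,2)$. From an instance of $\CSP$ one can construct in polynomial time a connected $d$-uniform $j$-regular hypergraph $H$ with $2mj^d$ hyperedges, and an $H$-coloured hypergraph $G$ with $n|V(H)|$ vertices, such that $\cphom{H}{G}$ is the number of solutions. If $d=2$, then $H$ has a perfect matching.
\end{lemma}
\begin{proof}
Let $A$ be the set of the $2m$ \emph{arcs} $(x,y)$ with $xy\in E(\Gamma)$. Let $\sigma_1$ be a permutation of $A$ that cyclically permutes the arcs leaving each vertex, and let $\sigma_2$ reverse each arc. Together they act transitively on $A$, because $\Gamma$ is connected.

Let $Q=Q(d,j)$ and fix $v_1\in e_1$ and $v_2\in e_2$. The vertex set of $H$ is $V(Q)\times A$, and we call $V(Q)\times\{a\}$ the \emph{layer} of $a$. For each $a\in A$, the hypergraph $H$ has the \emph{ordinary} hyperedges $e^a=e\times\{a\}$ for $e\in E(Q)\setminus\{e_1,e_2\}$, and the two hyperedges
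\[
e_i^a=\big((e_i\setminus\{v_i\})\times\{a\}\big)\cup\{(v_i,\sigma_i(a))\}\qquad(i=1,2)\,.
\]
For every $e\in E(Q)$, the sets $e^a$ partition $e\times A$ and project bijectively onto $e$. Hence $H$ is $d$-uniform and $j$-regular, with $2mj^d$ distinct hyperedges. The ordinary hyperedges connect each layer by Lemma~\ref{lem:cube}, and $e_i^a$ joins the layers of $a$ and $\sigma_i(a)$. So $H$ is connected. If $d=2$, the edges $e_i^a$ with $i\in[j]$ and $a\in A$ form a perfect matching.

The hypergraph $G$ has vertex set $V(H)\times[n]$ and is coloured by the first coordinate. We call the second coordinate a \emph{label}. For each hyperedge $e$ of $H$ that is not of the form $e_2^a$, and each $z\in[n]$, it has the hyperedge $e\times\{z\}$. For each arc $a=(x,y)$ and each $(z,z')\in R_{xy}$, it has the copy of $e_2^a$ in which the vertex $(v_2,\sigma_2(a))$ has label $z'$ and the other vertices have label $z$.

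A colour-prescribed homomorphism is a labelling of $V(H)$ that all hyperedges permit. The ordinary hyperedges require it to be constant on each layer. The hyperedges $e_1^a$ require arcs leaving the same vertex to have the same label. So the labelling amounts to a map $V(\Gamma)\to[n]$, and the hyperedges $e_2^a$ require precisely that this map be a solution.
\end{proof}

\subsection{The Filter}\label{sec:filter}

In this subsection $s(0)=1$, the hypergraph $H$ is connected, $d$-uniform and $j$-regular, and $G$ is $H$-coloured by $c$.

\begin{definition}[The Filter]
Let $q\geq1$. The vertices of $G_q$ are the pairs $(u,\varphi)$ with $u\in V(G)$ and $\varphi:E_H(c(u))\to[q]$. We call $(u,\varphi)$ a \emph{copy} of $u$, and say that it \emph{accepts} the colour $e$ if $\varphi(e)=1$. The hyperedges of $G_q$ are the sets obtained from a hyperedge $f$ of $G$ by replacing each of its vertices with a copy that accepts $c(f)$.
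\end{definition}

The hypergraph $G_q$ is $d$-uniform and has $q^j|V(G)|$ vertices. Any $i$ given colours from $E_H(c(u))$ are accepted together by exactly $q^{j-i}$ copies of $u$.

Fix $k\geq1$. A \emph{diagram} $D$ consists of
\begin{itemize}
\item a sequence $(f_1,\lambda_1),\dots,(f_\ell,\lambda_\ell)$ of hyperedges $f_i$ of $G$, not necessarily distinct, and positive integers $\lambda_i$ with $\lambda_1+\dots+\lambda_\ell=k$, and
\item for each $u\in V(G)$, a partition $\pi_u$ of $I_u=\{i\mid u\in f_i\}$.
\end{itemize}
The \emph{blocks} of $D$ are the pairs $(u,B)$ with $B\in\pi_u$. Such a block lies \emph{above} $c(u)$, and it \emph{misses} those colours in $E_H(c(u))$ that are not of the form $c(f_i)$ with $i\in B$. Let $\delta(D)$ be the number of missed colours, summed over all blocks, and put
\[
\val(D)=\frac1{\ell!}\prod_{i=1}^{\ell}\frac{(-1)^{\lambda_i-1}}{\lambda_i}\prod_{(u,B)}\kappa(\lambda_B)\,,
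\qquad
Z_G(q)=\sum_D\val(D)\,q^{\delta(D)}\,.
\]
A diagram has at most $dk$ blocks, and each misses fewer than $j$ colours. So $Z_G$ is a polynomial of degree less than $djk$.

\begin{lemma}\label{lem:expansion}
For every integer $q\geq1$ we have $\Hol_s(G_q,k)=Z_G(q)$.
\end{lemma}
\begin{proof}
Take a variable $X_w$ for each vertex $w$ of $G_q$, and put $X_g=\prod_{w\in g}X_w$ for each hyperedge $g$. Let $L$ be the linear map that sends $\prod_wX_w^{i_w}$ to $\prod_ws(i_w)$. Then $\Hol_s(G_q,k)$ is the image under $L$ of the coefficient of $t^k$ in
\[
\prod_{g}(1+tX_g)=\exp\Big(\sum_g\sum_{\lambda\geq1}\frac{(-1)^{\lambda-1}}{\lambda}\,t^\lambda X_g^\lambda\Big)\,.
\]
Expanding the exponential gives
\[
\Hol_s(G_q,k)=\sum_{\ell\geq1}\frac1{\ell!}\sum_{\substack{(g_1,\lambda_1),\dots,(g_\ell,\lambda_\ell)\\ \lambda_1+\dots+\lambda_\ell=k}}\ \prod_{i=1}^\ell\frac{(-1)^{\lambda_i-1}}{\lambda_i}\prod_{w}s(|\lambda_{J_w}|)\,,
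\qquad J_w=\{i\mid w\in g_i\}\,.
\]
Now expand each factor $s(|\lambda_{J_w}|)$ by~\eqref{eq:moment}. A term of the resulting sum is specified by the sequence $(g_i,\lambda_i)_i$ and a partition of each $J_w$.

Let $f_i$ be the hyperedge of $G$ from which $g_i$ arises. As $w$ ranges over the copies of $u$, the sets $J_w$ are disjoint and their union is $I_u$. So their partitions together form a partition $\pi_u$ of $I_u$. In this way every term determines a diagram $D$, and the term equals $\val(D)$.

Conversely, the terms that determine a given $D$ correspond bijectively to the ways of choosing, for each block $(u,B)$, a copy of $u$ that accepts $c(f_i)$ for all $i\in B$. Indeed, $g_i$ then consists of the copies chosen for the $d$ blocks containing $i$, and $J_w$ is partitioned by the blocks that chose $w$. The choices are independent, since different blocks may choose the same copy. Their number is therefore $q^{\delta(D)}$.
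\end{proof}

\begin{lemma}\label{lem:constant}
Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $\chi(j,s)\neq0$ and $k=|E(H)|$;
\item[(B)] $\{s\}$ has type $\T[2]$, $H$ is a cubic graph with a perfect matching, and $k=2|V(H)|$.
\end{enumerate}
Then $Z_G(0)=\gamma\cdot\cphom{H}{G}$, where $\gamma\neq0$ depends only on $s$ and $H$.
\end{lemma}
\begin{proof}
Put $\omega=j$ in case (A) and $\omega=4$ in case (B). In both cases $dk=\omega|V(H)|$. Let $D$ be a diagram that contributes to $Z_G(0)$. Then no block misses a colour, and $\kappa(\lambda_B)\neq0$ for every block $(u,B)$. Call $|\lambda_B|$ the \emph{weight} of the block.

\emph{There is a block above every vertex of $H$.} If a colour $e$ occurs among the $c(f_i)$, then there is a block above each $v\in e$. This block misses no colour, so all colours in $E_H(v)$ occur as well. Since some colour occurs and $H$ is connected, the claim follows.

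\emph{Every block has weight at least $\omega$, and a block of weight $\omega$ has exactly $j$ indices.} A block has at least $j$ indices, one for each colour. This settles case (A). In case (B), the families $(1,1,1)$ and $(1,1,1,1)$ are excluded because $\chi(3,s)=\chi(4,s)=0$. So the weight is at least $4$, with equality only if $\lambda_B$ is a permutation of $(2,1,1)$.

Each index lies in $d$ blocks, so the weights sum to $dk=\omega|V(H)|$. By the two claims there is exactly one block above each $v\in V(H)$, it has weight $\omega$, and it contains exactly one index of each colour in $E_H(v)$. All indices of a colour $e$ lie in the block above any $v\in e$. Hence every colour occurs exactly once, and $\ell=|E(H)|$.

Let $h(v)$ be the vertex of $G$ that carries the block above $v$. Every vertex of $f_i$ carries a block, so $f_i=h(c(f_i))$. Thus $h$ is a colour-prescribed homomorphism. In case (A) all $\lambda_i$ are $1$. In case (B) they are $1$ or $2$, and the colours with $\lambda_i=2$ form a perfect matching $M$ of $H$.

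Conversely, every colour-prescribed homomorphism $h$, together with one of the $\ell!$ orderings of $E(H)$ and, in case (B), a perfect matching $M$, gives exactly one diagram of this form. Summing their values, and using Lemma~\ref{lem:types} in case (B), we obtain the claim with
\[
\gamma=\chi(j,s)^{|V(H)|}\quad\text{in (A)},\qquad
\gamma=\PM(H)\cdot\big(-\tfrac12\big)^{|V(H)|/2}\cdot\big(2\chi(2,s)^2\big)^{|V(H)|}\quad\text{in (B)}.\qedhere
\]
\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Assume $s(0)=1$. If $\chi(j,s)\neq0$ for some $j\geq2$ with $(d,j)\neq(2,2)$, fix such a $j$ and use case (A). Otherwise $d=2$ and $\{s\}$ has type $\T[2]$, and we use case (B) with $j=3$.

Construct $H$ and $G$ by Lemma~\ref{lem:pattern} and choose $k$ as in Lemma~\ref{lem:constant}. Then $k=2j^dm$ in case (A) and $k=24m$ in case (B). Put $N=djk$. The $N$-th finite difference of $Z_G$ vanishes, so Lemma~\ref{lem:expansion} gives
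\[
Z_G(0)=\sum_{q=1}^{N}(-1)^{q-1}\binom Nq\,\Hol_s(G_q,k)\,.
\]
Applying the same formula with $H$ in place of $G$ yields $Z_H(0)=\gamma\neq0$. By Lemmas~\ref{lem:pattern} and~\ref{lem:constant}, the number of solutions is $Z_G(0)/Z_H(0)$. We have made $2N=O(m)$ queries. Each is a $d$-uniform hypergraph with at most $N^jn|V(H)|=m^{O(1)}\cdot n$ vertices, constructed in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
The first part is Lemma~\ref{lem:easy}. In the second part, $\Sig$ contains a signature to which Theorem~\ref{thm:reduction} applies. Since $k=Cm$, that reduction is a parameterised one. So $\uHol{d}(\Sig)$ is $\#\mathrm{W}[1]$-hard, and hence so is the more general problem $\pHol(\Sig)$. An algorithm with running time $f(k)\cdot|V(\Omega)|^{o(k/\log k)}$ would solve $\CSP$ in time $f'(m)\cdot n^{o(m/\log m)}$ for a computable $f'$. By Fact~\ref{fact:hard}, ETH would then fail.
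\end{proof}

\section{The Classical Classification}

It remains to treat signatures that vanish at $0$.

\begin{lemma}\label{lem:zero}
If $s(0)=0$ and $s$ is not the zero signature, then $\uHol{d}(\{s\})$ is $\#\mathrm{P}$-hard for every $d\geq2$.
\end{lemma}
\begin{proof}
We reduce from counting the perfect matchings of a graph $\Gamma$ on $2t$ vertices. If $d=2$, let $G=\Gamma$. If $d>2$, add disjoint sets $W_1,\dots,W_t$ of $d-2$ fresh vertices each, and let $G$ have the hyperedges $e\cup W_i$ for $e\in E(\Gamma)$ and $i\in[t]$. Then $\PM(G)=t!\cdot\PM(\Gamma)$. In either case $G$ is $d$-uniform with $dt$ vertices, and it suffices to compute $\PM(G)$.

Let $b\geq1$ be least with $s(b)\neq0$. Split $V(G)$ into $t$ groups of size $d$. For each group take a copy of $Q(d,b)$, delete its hyperedge $e_1$, and identify the vertices of $e_1$ with those of the group. Call the result $G'$. Each old vertex gains $b-1$ hyperedges, and each new vertex has degree $b$. Every new hyperedge contains a new vertex, because it has size $d$ and differs from $e_1$. In particular no hyperedge is repeated.

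Put $k=tb^d$, so that $dk=b|V(G')|$. A set $A$ of $k$ hyperedges with non-zero contribution covers every vertex at least $b$ times, and hence exactly $b$ times. This happens if and only if $A$ consists of all new hyperedges and a perfect matching of $G$. Therefore
\[
\Hol_s(G',k)=s(b)^{|V(G')|}\cdot\PM(G)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
If $\Sig$ has type $\T[1]$, apply Lemma~\ref{lem:easy}. Otherwise $\Sig$ contains a signature $s$ such that $\{s\}$ does not have type $\T[1]$. In particular $s$ is not the zero signature. If $s(0)=0$, apply Lemma~\ref{lem:zero}. If $s(0)\neq0$, Theorem~\ref{thm:reduction} gives a polynomial-time reduction from the $\#\mathrm{P}$-hard problem $\CSP$.
\end{proof}

\end{document}
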